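\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\title{Serial Pricing Gives Sharp Welfare Guarantees\\ in Stochastic Ridesharing Networks of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ridesharing demand is uncertain, drivers plan ahead and react to one another, and most routes see only a few requests at a time. Cashore, Frazier and Tardos showed that dynamic prices make all equilibria efficient in a large-market limit, provided the platform knows the law of future demand. We give a mechanism, \emph{serial pricing}, that needs neither a large market nor a forecast. It ranks the drivers and makes each an offer that depends only on her rank, the current requests, and the choices of the drivers ahead of her.

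Suppose the drivers' private types are i.i.d.\ given the demand scenario. Then the welfare of every equilibrium is at least the optimum of the fluid relaxation with rider values scaled by $1-1/e$. The factor rises to $1-k^ke^{-k}/k!$ when each route has $k$ equally valuable requests. No policy can improve these constants, even a centralized one that knows the whole model. The guarantee holds for any horizon, any demand process and history-dependent strategies. For independent but non-identical drivers we obtain the factor $\max\{1/2,\,1-1.2/\sqrt{k}\}$. In contrast, every rule that pays the drivers on a route equally, as a function of its current supply and demand, has subgame-perfect equilibria with essentially a $1/N$ fraction of the optimal welfare, where $N$ is the number of drivers.
\end{abstract}

\section{Introduction}

A ridesharing platform sets pay for drivers who plan ahead, under demand that weather and events can shift across a whole city. The platform does not choose the equilibrium that drivers settle into, so a useful guarantee must cover all of them. Cashore, Frazier and Tardos \cite{CFT} give such a guarantee. Their stochastic spatiotemporal pricing (SSP) mechanism re-solves a stochastic fluid program in every period, and its approximate equilibria become welfare-optimal as the population grows.

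That result leaves the finite market open. The limit is taken with the network and the horizon fixed, so that routes carry many riders in each period. A network drawn at the scale of city blocks and minutes has at most a few requests on most routes. SSP also requires the platform to know the scenario tree and to optimize over it. Finally, the analysis covers strategies that depend only on the current state, although drivers who meet repeatedly can reward and punish one another. We ask what welfare can be guaranteed in every equilibrium of a market of a given size, and what the platform must know to guarantee it.

For drivers with i.i.d.\ private types we determine the best guarantee relative to the fluid optimum exactly, and we attain it without any forecast. Our mechanism ranks the $N$ drivers once and for all. In each period it offers the current requests to the drivers in that order, and each driver takes whatever she likes. A lone request of value $v$, if it is still available, is offered to the driver of rank $i$ for
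\[
v\,(1-1/N)^{N-i}.
\]
Early drivers thus have the first pick and pay a higher commission. On a route with several requests, the offer is a weighted sum of binomial tail probabilities.

Two ideas drive the analysis. The first is that nothing a driver does can change the offers she later receives. She affects only the drivers behind her, and they do not affect her. This removes the threats that usually defeat price-of-anarchy arguments in dynamic games. The second is to view the day as an online allocation problem in which the \emph{drivers} arrive one at a time, in rank order, and each picks a contingent plan. The algorithm we use for that problem prices each route from that route's own history. Its prices can therefore be computed in real time, on the one scenario that occurs. The drivers' best responses do the planning that SSP assigns to the platform.

The mechanism gives up two features of SSP. Pay depends on rank, and when rider values are private the welfare-maximizing version may need a subsidy (\S\ref{sec:private}). We show that the first sacrifice cannot be avoided by any rule that looks only at current supply and demand on a route.

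Our contributions are as follows.
\begin{itemize}
\item In \S\ref{sec:model} we describe a finite market with arbitrarily correlated demand and persistent private driver types. In \S\ref{sec:fluid} we define its fluid benchmark and bound the fraction of it that any policy can guarantee.
\item In \S\ref{sec:serial} we show that serial pricing meets this bound in every equilibrium, for every $N$ and every number of riders per route (Theorem~\ref{thm:main}). Out of equilibrium, the guarantee weakens by at most the sum of the drivers' regrets.
\item Theorem~\ref{thm:main} assumes that drivers do not observe those ranked behind them. We show that the guarantee also holds in every subgame-perfect equilibrium when drivers observe everything, provided their costs contain arbitrarily small shocks (Theorem~\ref{thm:full}).
\item For non-identical drivers, a lottery over ranks gives a factor that is at least $1/2$ in every market and tends to $1$ as routes thicken (Theorem~\ref{thm:asym}).
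\item In \S\ref{sec:equal} we show that every equal-pay rule has equilibria in which $N$ drivers do essentially the work of one (Theorem~\ref{thm:equal}).
\end{itemize}

\subsection{Related Work}

Spatial pricing with strategic drivers has been studied in continuum models \cite{BCS,BCL}, and by Ma, Fang and Parkes \cite{MFP} in finite markets with known demand. The closest work is \cite{CFT}, which adds correlated uncertainty and asks that all equilibria be good. Guarantees for finite fleets \cite{BFL} and without demand statistics \cite{KQ} are known when vehicles follow instructions. Ordered offers appear in dispatch queues \cite{CMNY} and in sequential offers of a job to workers \cite{MMR}. We know of no earlier constant-factor guarantee for all equilibria of a dynamic ridesharing network whose drivers can react to one another.

In static covering games, marginal-contribution payoffs guarantee half of the optimum \cite{Vetta}, and Gairing's rule guarantees $1-1/e$ \cite{Gairing}. Both bounds follow from smoothness \cite{Roughgarden}. Zhang et al.\ \cite{Zhang} extend them to Markov games in which each agent's policy depends only on her own state, and they leave richer policies to future work. Theorem~\ref{thm:equal} shows that those bounds collapse once agents observe one another. Its proof adapts the end-game rewards of Beno\^it and Krishna \cite{BK}. Theorems~\ref{thm:main} and~\ref{thm:full} restore the constant $1-1/e$, for symmetric agents, with a different kind of rule.

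Making a player's payoff independent of later players is the idea behind serial cost sharing \cite{MS} and ordered or priority-based protocols \cite{CRV,MW}. A single round of best responses is analyzed in \cite{KCGM}. The use of small payoff shocks to rule out conditioning on irrelevant history follows Bhaskar, Mailath and Morris \cite{BMM}.

Our offers come from the hybrid argument for online allocation with i.i.d.\ arrivals \cite{DJSW,DSA,KPV}. In particular, the binomial potential is modeled on that of Devanur, Sivan and Azar \cite{DSA}. Their algorithm is given a few parameters of the arrival distribution. Here those parameters would be forecasts, and the identity in Lemma~\ref{lem:identity} lets us do without them. For a lone request, our commission is the distortion factor of Harshaw et al.\ \cite{HFWK}, whose guarantee also scales values but not costs. The constants $1-k^ke^{-k}/k!$ are familiar from multi-coverage \cite{BFGG}. Our treatment of random ranks follows the usual comparison of sampling with and without replacement \cite{AD}.

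\section{Model Description}
\label{sec:model}

\lead{Scenarios and Riders.}
There are $T$ periods and $N$ drivers. As in \cite{CFT}, exogenous events form a finite scenario tree. The scenario $\omega_t$ includes the history up to period $t$ and is publicly observed at the start of that period. We write $\omega=\omega_T$. The law of $\omega$ is arbitrary, and the platform need not know it.

The scenario $\omega_t$ determines a finite set $\calR_t$ of request \emph{classes}. A class consists of riders whom drivers regard as interchangeable, such as the riders on one route in one period. It may be a single rider. Let $\calR$ be the disjoint union of the sets $\calR_t$.

The scenario also determines the $N$ highest rider values in each class $r$, padded with zeros if necessary: $v_{r,1}\ge\dots\ge v_{r,N}\ge 0$. The platform observes these values; we relax this in \S\ref{sec:private}. Put $v_{r,N+1}=0$ and $w_{r,k}=v_{r,k}-v_{r,k+1}\ge0$, and define
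\begin{equation}\label{eq:U}
U_r(x)=\sum_{k=1}^N w_{r,k}\min(x,k).
\end{equation}
If $n$ drivers accept class $r$, they carry its $n$ most valuable riders, whose total value is $U_r(n)$. We call the $k$th term of \eqref{eq:U} \emph{layer} $k$ of the class.

\lead{Drivers.}
At the start of period $t$, driver $i$ learns a private type $\theta_{i,t}$. It is drawn from a distribution that depends on $\omega_t$ and on her earlier types, independently of the other drivers' draws. The scenario evolves without regard to types or actions.

She then chooses an action from a finite set. Her feasible actions and their costs are determined by $\omega_t$, her types so far, and her own earlier actions. Each action \emph{accepts} a set of classes in $\calR_t$, usually one or none. A driver who accepts a class with no rider left makes the same trip empty. Types lie in standard Borel spaces, costs are bounded, and all maps are measurable.

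A driver's location is determined by her types and past actions, so this formulation covers arbitrary road networks and travel times. Her types can record when and where she enters, when she must leave, her destination preferences, and the add-passenger disutility of \cite{CFT}.

The market is \emph{symmetric} if all drivers have the same type distributions, feasible sets and cost functions. Realized drivers can still differ in all the ways just listed. For example, a large pool of potential drivers who each enter with small probability is symmetric, and gives Poisson entry in the limit.

\lead{Ranks and Information.}
Drivers are numbered by rank, and $j$ is \emph{ahead} of $i$ if $j<i$. When driver $i$ moves, she knows $\omega_t$ and her own types and past actions. Information is \emph{ordered} if everything else she observes is a function of the scenario so far and of the types and actions to date of the drivers ahead of her. Under our mechanism, this is the case when an app shows her the current requests and her own offers. We assume ordered information except in Theorems~\ref{thm:full} and~\ref{thm:equal}.

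\lead{Strategies, Welfare and Regret.}
A strategy maps a driver's entire history of observations to an action. A \emph{profile} $\sigma$ is a random list of strategies, one per driver, drawn independently of the scenario and types. The list may be correlated across drivers. Driver $i$'s utility $u_i(\sigma)$ is her expected pay minus her expected cost. If $n_r$ drivers accept class $r$, welfare is
\[
W(\sigma)=\E\Big[\sum_{r\in\calR}U_r(n_r)-\text{total driver cost}\Big].
\]
A policy is \emph{oblivious} if it uses only the scenario, the driver's own types and past actions, and independent private coins. The \emph{regret} of driver $i$ is
\[
\reg_i(\sigma)=\sup_{\mu_i\text{ oblivious}}u_i(\mu_i,\sigma_{-i})-u_i(\sigma).
\]
Every Nash equilibrium and every coarse correlated equilibrium has $\reg_i\le0$ for all $i$. An $\epsilon$-equilibrium has $\reg_i\le\epsilon$.

\section{The Fluid Benchmark and Its Limits}
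\label{sec:fluid}

Let $\mu=(\mu_1,\dots,\mu_N)$ be a list of oblivious policies, with expected total cost $C(\mu)$. Let $x_{i,r}$ be the probability, given $\omega$, that $\mu_i$ accepts class $r$, and call $x_r=\sum_i x_{i,r}$ the \emph{flow} on $r$. For coefficients $\bm\gamma=(\gamma_1,\dots,\gamma_N)$ define
\begin{equation}\label{eq:Phi}
\Phi(\bm\gamma)=\sup_{\mu}\Big\{\E\Big[\sum_{r\in\calR}\sum_{k=1}^N\gamma_k\,w_{r,k}\min(x_r,k)\Big]-C(\mu)\Big\}.
\end{equation}
For a scalar $c$ we write $\Phi(c)=\Phi(c,\dots,c)$. The \emph{fluid optimum} is $\Phi=\Phi(1)$. It treats drivers as divisible and keeps all the randomness of the scenario. The quantity $\Phi(c)$ is the fluid optimum after every rider value is multiplied by $c$.

Let $\OPT$ be the optimal welfare of a planner who knows the model, sees the scenario and all types as they are revealed, and dictates every action.

\begin{lemma}\label{lem:relax}
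In every market, $\Phi\ge\OPT$.
\end{lemma}
\begin{proof}
Fix a policy for the planner. Let $\mu_i$ simulate the other drivers' types along the observed scenario, run the planner on these and on driver $i$'s true types, and take the action prescribed for $i$. This policy is oblivious. The scenario, driver $i$'s types and her actions have the same joint law as under the planner. So the expected costs agree, and $x_r=\E[n_r\mid\omega]$, where $n_r$ is the planner's count. Since $U_r$ is concave, $\E[U_r(n_r)\mid\omega]\le U_r(x_r)$.
\end{proof}

Our guarantees use the constants
\[
\alpha_{k,N}=\frac1k\,\E\min\big(\Bin(N,k/N),\,k\big),
\qquad
\alpha_k=\lim_{N\to\infty}\alpha_{k,N}=1-\frac{k^ke^{-k}}{k!}.
\]
Write $\bm\alpha=(\alpha_{1,N},\dots,\alpha_{N,N})$. A binomial variable is below the Poisson variable of the same mean in the convex order, so $\alpha_{k,N}\ge\alpha_k$. The sequence $\alpha_k$ increases from $\alpha_1=1-1/e$, because consecutive terms of $k^ke^{-k}/k!$ have ratio $(1+1/k)^k/e<1$. With Stirling's bound this gives
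\begin{equation}\label{eq:alpha}
\alpha_{k,N}\ge\alpha_k\ge\max\Big\{1-\frac1e,\ 1-\frac1{\sqrt{2\pi k}}\Big\}.
\end{equation}

\begin{proposition}\label{prop:limit}
Fix $N$ and $\bm\gamma$ with $\gamma_k>\alpha_{k,N}$ for some $k$. There is a symmetric market without costs in which $\OPT<\Phi(\bm\gamma)$.
\end{proposition}
\begin{proof}
Take one period and one class with $k$ riders of value $1$. Each driver is able to accept it independently with probability $k/N$. Then $\OPT=k\alpha_{k,N}$, while the flow $x_r=k$ gives $\Phi(\bm\gamma)=k\gamma_k$.
\end{proof}

Two further examples explain the form of our guarantee. First, scaling values rather than net welfare is unavoidable. Take one rider of value $1$, and suppose each driver can pay $c/N$ in period $1$ for an independent $1/N$ chance of being able to serve that rider in period $2$. For $1/e<c<1$ we have $\Phi=1-c$, while $\OPT\to1-c+c\ln c$ as $N\to\infty$. The ratio tends to $0$ as $c\to1$.

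Second, $1-1/e$ is also a computational limit when the benchmark is $\OPT$. Given a set system, let each of $N$ identical drivers choose a set in period $1$. In period $2$ draw a uniform element, and create one rider of value $1$ who can be served by the drivers whose sets contain it. Optimal welfare is the largest fraction of elements covered by $N$ sets. Approximating this within $1-1/e+\epsilon$ is NP-hard for every $\epsilon>0$ \cite{Feige}.

\section{The Serial Pricing Mechanism}
\label{sec:serial}

For $1\le i,k\le N$ and an integer $n\ge0$, let
\begin{equation}\label{eq:q}
q_k(i,n)=\PP\big(n+\Bin(N-i,\,k/N)<k\big).
\end{equation}
This is the chance that layer $k$ would be left unfilled if $n$ drivers had accepted and each driver behind $i$ accepted with probability $k/N$.

\begin{definition}\label{def:serial}
Under \emph{serial pricing}, drivers move in rank order in every period. If $n$ drivers ahead of $i$ have accepted class $r$, then driver $i$ is offered
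\[
P_{i,r}=\sum_{k=1}^N w_{r,k}\,q_k(i,n)
\]
for accepting it. If she accepts, she receives this amount and is assigned the most valuable remaining rider of the class.
\end{definition}

The offer uses nothing about future demand, the network or the drivers' costs. Since $q_k(i,n)=0$ for $k\le n$, we have $0\le P_{i,r}\le v_{r,n+1}$. No driver is paid more than the value of the rider she carries. Our analysis does not require offers to be displayed in advance, so drivers may also move simultaneously and be ranked only when riders and pay are assigned.

\subsection{Two Properties of the Offers}

Call a pay rule \emph{serial} if the offer to driver $i$ for a class depends only on $i$, the values in the class, and the number of drivers ahead of her who accepted it.

\begin{lemma}\label{lem:nofeedback}
Under a serial rule and ordered information, all offers made to driver $i$ are determined by the scenario and by the types and strategies of the drivers ahead of her.
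\end{lemma}
\begin{proof}
We show by induction on $j$ that all actions of driver $j$ are determined by the scenario and by the types and strategies of drivers $1,\dots,j$. Her observations involve only the scenario, her own types and actions, and the types and actions of drivers $1,\dots,j-1$. The last of these are so determined by the induction hypothesis. Applying her strategy period by period gives the claim. The offers to driver $i$ are functions of the scenario and the actions of drivers $1,\dots,i-1$.
\end{proof}

In particular, letting the drivers choose best responses in rank order produces a Nash equilibrium.

The second property is an accounting identity for one layer of one class. It holds whatever the drivers do.

\begin{lemma}\label{lem:identity}
Fix $k\le N$ and $b_1,\dots,b_N\in\{0,1\}$. Let $n_i=b_1+\dots+b_i$, with $n_0=0$, and put
\[
Q_i=q_k(i,n_{i-1}),\qquad \bar Q=\frac1N\sum_{i=1}^NQ_i.
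\]
Then
\begin{equation}\label{eq:identity}
\min(n_N,k)-\sum_{i=1}^N b_iQ_i=k\,(\alpha_{k,N}-\bar Q).
\end{equation}
Moreover, $\frac1N\sum_iq_k(i,0)=\alpha_{k,N}$ and $0\le\bar Q\le\alpha_{k,N}$.
\end{lemma}
\begin{proof}
For $0\le i\le N$ define $\psi(i,n)=\E\min\big(n+\Bin(N-i,k/N),\,k\big)$. For $i\ge1$ we have
\[
\psi(i,n+1)-\psi(i,n)=q_k(i,n),
\qquad
\psi(i-1,n)=\psi(i,n)+\frac kN\,q_k(i,n).
\]
The first equation holds because $\min(y+1,k)-\min(y,k)=\one\{y<k\}$ for integers $y$. The second follows by conditioning on one binomial trial. Together they give
\[
\psi(i,n_i)-\psi(i-1,n_{i-1})=\Big(b_i-\frac kN\Big)Q_i.
\]
Sum over $i$, and use $\psi(N,n_N)=\min(n_N,k)$ and $\psi(0,0)=k\alpha_{k,N}$. This proves \eqref{eq:identity}. Taking every $b_i=0$ in \eqref{eq:identity} gives $\frac1N\sum_iq_k(i,0)=\alpha_{k,N}$. Finally, $0\le Q_i\le q_k(i,0)$.
\end{proof}

The left side of \eqref{eq:identity} is the value served minus the pay. So a layer either keeps its average offer high, which any driver could exploit, or leaves a large surplus to the riders and the platform.

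\subsection{Robustness of Equilibria Under Serial Pricing}

Our main theorem is proved in \S\ref{sec:mainproof}.

\begin{theorem}[Sharp welfare guarantee]\label{thm:main}
In every symmetric market with ordered information, every profile $\sigma$ under serial pricing satisfies
\[
W(\sigma)\ \ge\ \Phi(\bm\alpha)-\sum_{i=1}^N\reg_i(\sigma).
\]
In particular, every Nash or coarse correlated equilibrium has welfare at least $\Phi(\bm\alpha)$.
\end{theorem}

By Proposition~\ref{prop:limit}, none of the $N$ coefficients can be raised, for any mechanism or centralized policy. Measured against the fluid optimum in the worst case, nothing is lost to the drivers' selfishness or to the platform's lack of a forecast.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, suppose $\reg_i(\sigma)\le0$ for all $i$.
\begin{enumerate}
\item[(a)] $W(\sigma)\ge\Phi(1-1/e)$. If there are no costs, $W(\sigma)\ge(1-1/e)\OPT$.
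\item[(b)] If the $k$ highest values in each class are equal, then $W(\sigma)\ge\Phi(\alpha_k)$.
\item[(c)] If values are at most $V$, each period has at most $M$ classes, and each action accepts at most one class, then $W(\sigma)\ge\Phi-VT\sqrt{MN/(2\pi)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from \eqref{eq:alpha} and Lemma~\ref{lem:relax}. In (b), the layers below $k$ have weight zero. For (c), use \eqref{eq:alpha} and $\min(x,k)\le\sqrt{xk}$ to get
\begin{equation}\label{eq:classloss}
\sum_kw_{r,k}(1-\alpha_{k,N})\min(x_r,k)\le v_{r,1}\sqrt{x_r/(2\pi)}.
\end{equation}
The flows in one period sum to at most $N$, so $\sum_{r\in\calR_t}\sqrt{x_r}\le\sqrt{MN}$.
\end{proof}

Theorem~\ref{thm:main} asks little of the drivers. Each needs only to do about as well as her best oblivious policy. Suppose, for instance, that the market is repeated daily with fresh draws and that the drivers use no-regret learning. The play on a uniformly random day is a profile with vanishing regret, so the guarantee holds for average welfare in the limit.

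A platform controls its app, but it cannot stop drivers from watching one another. A driver who sees those behind her might use her priority to threaten them. The next theorem shows that such threats are not credible once exact indifference is ruled out.

\begin{assumption}\label{assn:shocks}
Each type $\theta_{i,t}$ includes a bounded vector $\zeta_{i,t}$ indexed by actions. This vector has a density and is independent of all other draws. Its only effect is to add $\zeta_{i,t}(a)$ to driver $i$'s cost of action $a$ in period $t$.
\end{assumption}

The shocks may be arbitrarily small. We say that there is \emph{full observation} if the ranks and all types are public as soon as they are drawn, and all actions are public as soon as they are taken. Moves within a period may be in rank order or simultaneous.

\begin{theorem}[Full observation]\label{thm:full}
Under Assumption~\ref{assn:shocks}, full observation and any serial rule, a subgame-perfect equilibrium exists. All subgame-perfect equilibria almost surely produce the same actions. These are the actions of a profile that uses only ordered information and has $\reg_i\le0$ for all $i$. In particular, under serial pricing in a symmetric market, every subgame-perfect equilibrium has welfare at least $\Phi(\bm\alpha)$.
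\end{theorem}

For markets that are not symmetric we use the \emph{lottery version} of serial pricing, which makes two changes. The ranking is a uniformly random permutation, drawn before period $1$ independently of everything else. And for $k\le5$, the function $q_k(i,n)$ is replaced by $\frac12\one\{n<k\}$. Ordered information now lets a driver know her own rank and who holds each rank ahead of her, but nothing more about the ranking. Regret is evaluated before the lottery.

\begin{theorem}[Non-identical drivers]\label{thm:asym}
Let $\beta_k=\max\{1/2,\ 1-1.2/\sqrt k\}$ and $\bm\beta=(\beta_1,\dots,\beta_N)$. In every market with ordered information, every profile $\sigma$ under the lottery version satisfies
\[
W(\sigma)\ \ge\ \Phi(\bm\beta)-\sum_{i=1}^N\reg_i(\sigma).
\]
Under Assumption~\ref{assn:shocks} and full observation, every subgame-perfect equilibrium has welfare at least $\Phi(\bm\beta)$.
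\end{theorem}

Theorems~\ref{thm:full} and~\ref{thm:asym} are proved in Appendices~\ref{app:full} and~\ref{app:asym}. By Proposition~\ref{prop:limit}, the order $1/\sqrt k$ of the loss in Theorem~\ref{thm:asym} is optimal. We do not determine the best constants for non-identical drivers.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}

Fix a profile $\sigma$. Let $P_{i,r}$ be the offers made under $\sigma$, let $\bar P_r=\frac1N\sum_iP_{i,r}$, and let $b_{i,r}$ indicate that driver $i$ accepts class $r$. Fix also a list $\mu$ of oblivious policies, with flows $x_r$. We show that $W(\sigma)+\sum_i\reg_i(\sigma)$ is at least the objective of \eqref{eq:Phi} at $\mu$, with $\bm\gamma=\bm\alpha$.

\lead{What can the drivers secure?}
Let $\bar\mu$ be the oblivious policy that picks one of $\mu_1,\dots,\mu_N$ uniformly at random and follows it. By symmetry, any driver who uses $\bar\mu$ has expected cost $C(\mu)/N$ and accepts class $r$ with probability $x_r/N$ given $\omega$.

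Suppose driver $i$ deviates to $\bar\mu$. By Lemma~\ref{lem:nofeedback} she still receives the offers $P_{i,r}$. These depend only on $\omega$, on $\sigma$, and on the types of the drivers ahead of her. Her choices depend only on $\omega$, her own types and her coins. Offers and choices are therefore independent given $\omega$, and
\[
u_i(\sigma)+\reg_i(\sigma)\ \ge\ u_i(\bar\mu,\sigma_{-i})
=\E\Big[\sum_{r\in\calR}\frac{x_r}{N}P_{i,r}\Big]-\frac{C(\mu)}N.
\]
Summing over the drivers gives
\begin{equation}\label{eq:secure}
\sum_iu_i(\sigma)+\sum_i\reg_i(\sigma)\ \ge\ \E\Big[\sum_{r\in\calR}x_r\bar P_r\Big]-C(\mu).
\end{equation}

\lead{What remains for the riders and the platform?}
Pay is a transfer, so
\begin{equation}\label{eq:split}
W(\sigma)=\sum_iu_i(\sigma)+\E\Big[\sum_{r\in\calR}\Big(U_r(n_r)-\sum_ib_{i,r}P_{i,r}\Big)\Big].
\end{equation}
Fix an outcome and a class $r$. Apply Lemma~\ref{lem:identity} to $b_{1,r},\dots,b_{N,r}$ in each layer $k$, and write $\bar Q_k$ for the resulting average. Then $\bar P_r=\sum_kw_{r,k}\bar Q_k$, and
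\begin{align*}
U_r(n_r)-\sum_ib_{i,r}P_{i,r}+x_r\bar P_r
&=\sum_kw_{r,k}\Big(k\,(\alpha_{k,N}-\bar Q_k)+x_r\bar Q_k\Big)\\
&\ge\sum_kw_{r,k}\,\alpha_{k,N}\min(x_r,k).
\end{align*}
The inequality holds because $\alpha_{k,N}-\bar Q_k$ and $\bar Q_k$ are nonnegative, and each is multiplied by a number that is at least $\min(x_r,k)$.

\lead{Combining the two bounds.}
Substituting \eqref{eq:secure} into \eqref{eq:split} and using the last display, we obtain
\[
W(\sigma)+\sum_i\reg_i(\sigma)\ \ge\ \E\Big[\sum_{r\in\calR}\sum_k\alpha_{k,N}\,w_{r,k}\min(x_r,k)\Big]-C(\mu).
\]
Taking the supremum over $\mu$ completes the proof. \qed

\medskip
The proof uses only that the drivers' type sequences are i.i.d.\ given $\omega$. Theorem~\ref{thm:main} therefore remains true when types include private forecasts of future demand. The benchmark \eqref{eq:Phi} then lets each driver use her own forecast.

\subsection{Private Rider Values and Large Markets}
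\label{sec:private}

In \cite{CFT}, the platform sees the distribution of the current riders but not their values. Suppose this is so, and that given $\omega_t$ the current riders are independent of everything else. Let $v_{r,j}$ be the \emph{expected} $j$th highest value in class $r$, and run serial pricing. Then sell the $n_r$ accepted seats in a sealed-bid auction at the highest losing bid. A driver whose seat is unsold makes the trip empty and keeps her pay.

The number of seats is fixed before the riders bid, so truthful bidding is dominant, and the expected value served is $U_r(n_r)$. All our bounds apply to this version. Its revenue may fall short of the drivers' pay. With independent private values, one can instead let $v_{r,j}$ be the expected revenue that a $j$th seat adds in Myerson's optimal auction \cite{Myerson}, which is nonincreasing in $j$, and sell the seats by that auction. The platform then has no expected deficit, and the bounds hold with revenue in place of rider value.

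We can now compare with the large-market limit of \cite{CFT}. Take their network with size parameter $K$ and values at most $V$, and charge the add-passenger disutility on acceptance. Suppose drivers enter independently of one another, and the number of riders on each route has variance $O(K)$.

An optimal solution of their fluid program, scaled by $K$, is the flow of a list of oblivious policies with the same cost. Each driver uses the solution's disutility threshold and draws her destination in proportion to its flows. We may assume that no dispatch flow exceeds expected demand, so $x_r=O(K)$. Let $Z(v)$ count the riders on a route with value above $v$. Their program values a flow $x$ at $\int_0^V\min(\E Z(v),x)\,dv$, while $U_r(x)=\int_0^V\E\min(Z(v),x)\,dv$. Since $Z(v)$ has variance $O(K)$, the two differ by $O(V\sqrt K)$.

Combine this with \eqref{eq:classloss}, or with its analogue for $1-\beta_k\le1.2/\sqrt k$. Every equilibrium then loses $O(V\sqrt K)$ per route and period against $K$ times their fluid optimum. So serial pricing recovers their asymptotic conclusion under these assumptions, with an explicit rate, for any horizon, and without the scenario tree.

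\section{The Value of Ranking}
\label{sec:equal}

Serial pricing pays different amounts for the same work. We now show that the natural alternatives have no constant-factor guarantee.

Under an \emph{equal-pay rule}, drivers move simultaneously. Each of the $n$ drivers who accept a class receives the same nonnegative amount, which may depend on $n$, on $N$ and on the values in the class. Examples are market-clearing surge prices on each route, equal splitting of value, marginal-contribution pay, and Gairing's rule. No budget constraint is imposed.

\begin{theorem}\label{thm:equal}
Fix $N\ge2$, an equal-pay rule and $\epsilon>0$. There is a symmetric market with deterministic demand in which, under full observation, the rule has a subgame-perfect equilibrium with welfare at most $(1/N+\epsilon)\OPT$. This remains true when sufficiently small shocks as in Assumption~\ref{assn:shocks} are added. With such shocks, every subgame-perfect equilibrium of serial pricing in the same market has welfare at least $(1-1/e-\epsilon)\OPT$.
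\end{theorem}

\begin{proof}
Every class will be a single rider of value $1$. Let $p(n)$ be the pay when $n$ drivers accept such a class. We first work without shocks.

\lead{Case 1: $p(N)\ge p(1)$.}
Take one period and $N$ riders, and let each driver choose one rider. The first rider costs nothing to serve and the others cost a small $\eta>0$. It is a strict equilibrium for everyone to choose the first. Its welfare is $1$, while $N-N\eta\le\OPT\le N$ and $\Phi(\bm\alpha)\ge(1-1/e)N-N\eta$.

\lead{Case 2: $p(N)<p(1)$.}
Choose $n<N$ with $p(n)>p(n+1)$. Put
\[
\delta=\frac{p(n)-p(n+1)}2,\qquad c=p(n)-\delta,\qquad p^*=\max_jp(j),\qquad s=p^*+1,
\]
and choose an integer $G$ with $Gn\delta>p^*+s$.

The market has two phases. Phase one lasts $H$ periods and has $N$ sites, each with one rider per period. All drivers start at site $1$. In each period a driver chooses a site and accepts its rider, paying $s$ if she changes site. Phase two lasts $G(N-1)$ periods and has one rider per period. Any driver may accept this rider at cost $c$, or decline at no cost.

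The strategies keep track of a \emph{marked} driver, initially driver $1$. In phase one, everyone goes to the marked driver's current site. If some drivers deviate, the lowest-numbered of them becomes the marked driver. In phase two the mark is frozen. The $N-1$ unmarked drivers sit in a fixed cycle, and a block of $n$ consecutive drivers accepts the rider. The block advances by one position each period, regardless of play.

We check one-period deviations at every history. In phase two, a driver in the block earns $p(n)-c=\delta$, and any other driver would earn $p(n+1)-c=-\delta$ by accepting. So every deviation loses $\delta$. Over phase two, each unmarked driver earns $Gn\delta$ and the marked driver earns $0$.

In phase one, a driver earns $p(N)$ in each later period of the phase, whether she conforms or deviates once, since after a deviation the others come to her. An unmarked driver gains at most $p^*+s$ in the current period by deviating, and she forfeits $Gn\delta>p^*+s$ in phase two. The marked driver can deviate only by changing site. This earns her at most $p^*-s<0\le p(N)$, and she remains marked. Every one-period deviation is thus strictly unprofitable, and the profile is subgame-perfect.

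Only one rider is served in each period, so welfare is at most $H+G(N-1)$. Sending driver $j$ to site $j$, and declining in phase two, shows that
\[
NH-Ns\le\OPT\le NH+G(N-1),\qquad \Phi(\bm\alpha)\ge(1-1/e)NH-Ns.
\]
The numbers $G$ and $s$ do not depend on $H$.

\lead{Conclusion.}
Take $\eta$ small in Case 1 and $H$ large in Case 2. Then the equilibrium welfare is below $(1/N+\epsilon/2)\OPT$, and $\Phi(\bm\alpha)$ is above $(1-1/e-\epsilon/2)\OPT$. Each game is finite and its incentive constraints are strict. So sufficiently small shocks preserve the equilibrium and change these ratios by less than $\epsilon/2$. Theorem~\ref{thm:full} gives the claim about serial pricing.
\end{proof}

In Case 2 the drivers travel as a pack and follow anyone who leaves it. This deters departures because a follower can dilute the pay of the driver she follows. Under serial pricing, nobody can dilute the pay of the first driver, only the first can dilute the pay of the second, and so on down the ranking.

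\appendix

\section{Equilibria Under Full Observation}
\label{app:full}

This appendix proves Theorem~\ref{thm:full}.

\lead{A canonical profile.}
The \emph{view} of driver $i$ in period $t$ consists of the scenario $\omega_t$, the types of drivers $1,\dots,i$ through period $t$, the actions of drivers $1,\dots,i-1$ through period $t$, and her own actions through period $t-1$. Her pay and cost in that period are functions of her view and her action.

We define strategies $\sigma^\circ_1,\dots,\sigma^\circ_N$ in turn, each a function of the driver's view. Suppose those ahead of $i$ have been defined and will be followed from the next period on. The scenario is exogenous and types are drawn independently across drivers. So the law of driver $i$'s next view depends only on her current view and action. She faces a finite-horizon Markov decision problem that does not involve the drivers behind her. Let $A_{i,t}(h,a)$ be its optimal value from period $t$ onward when she takes action $a$ at view $h$. Let $\sigma_i^\circ$ choose the first maximizer in a fixed order of the actions.

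With simultaneous moves, driver $i$ forms her view by computing the current actions of those ahead from their public types and their strategies $\sigma^\circ_j$.

Under $\sigma^\circ$, no deviation by driver $i$ changes the play of those ahead, and the play of those behind does not affect her payoff. Hence $\sigma_i^\circ$ is optimal at every history, and $\sigma^\circ$ is subgame-perfect. The profile uses only ordered information. It has $\reg_i\le0$ because oblivious policies are available in each driver's decision problem.

\lead{Ties have probability zero.}
The shock $\zeta_{i,t}$ does not enter the views of the drivers ahead of $i$, her later costs, or the law of later draws. Therefore $A_{i,t}(h,a)+\zeta_{i,t}(a)$ does not depend on $\zeta_{i,t}$. Fix all other draws through period $t$. There are finitely many action histories, so the values of $\zeta_{i,t}$ that produce a tie at some view lie in finitely many hyperplanes. Since $\zeta_{i,t}$ has a density and is independent of the other draws, we conclude the following. From any history at the end of period $t-1$, with probability one the period-$t$ draws give every driver a unique maximizer at each of her possible period-$t$ views.

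\lead{Uniqueness.}
Fix a subgame-perfect equilibrium. We claim that from any history at the end of period $t-1$, play in periods $t,\dots,T$ almost surely agrees with $\sigma^\circ$. We use backward induction on $t$, the claim being empty for $t=T+1$.

Assume the claim for $t+1$, and fix period-$t$ draws without ties. Suppose the drivers ahead of $i$ follow $\sigma^\circ$ in period $t$, and let $h$ be her resulting view. Let her take action $a$ and then return to her equilibrium strategy. Whatever the drivers behind her do in period $t$, all later play almost surely follows $\sigma^\circ$. Her expected payoff from period $t$ onward is therefore $A_{i,t}(h,a)$. Subgame perfection forces her to choose the unique maximizer, which is the action of $\sigma_i^\circ$. Induction on $i$ proves the claim for $t$.

Taking $t=1$ shows that every subgame-perfect equilibrium has the same actions, and hence the same welfare, as $\sigma^\circ$. The welfare bound is Theorem~\ref{thm:main} applied to $\sigma^\circ$. \qed

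\section{Welfare Guarantee for Non-Identical Drivers}
\label{app:asym}

This appendix proves Theorem~\ref{thm:asym}. We use $j$ for the name of a driver and $i$ for a rank. We begin with a bound on sampling without replacement. For a vector $z$ and a set $S$, write $z(S)=\sum_{j\in S}z_j$.

\begin{lemma}\label{lem:sampling}
Let $N\ge2$ and $1\le k\le N$. Let $z\in[0,1]^N$ have sum $Z\le k$. If $S_m$ is a uniformly random $m$-element subset of $\{1,\dots,N\}$, then
\[
\sum_{m=1}^N\E\Big(\frac{z(S_m)}m-\frac kN\Big)^+\ \le\ \frac{\pi Z}{4\sqrt k}.
\]
\end{lemma}
\begin{proof}
The left side is convex in $z$ and the right side is linear. The vertices of $\{z\in[0,1]^N:\sum_jz_j\le k\}$ are the indicators of sets of size at most $k$. So we may assume that $z$ is the indicator of a set $I$ of size $Z$.

By symmetry, we may take $I$ to be a uniformly random $Z$-element subset of a fixed $k$-element set $B$. Put $X=|B\cap S_m|$. The function $y\mapsto(y/m-k/N)^+$ is convex and vanishes at $0$. When $X>0$, this gives
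\[
\Big(\frac{|I\cap S_m|}m-\frac kN\Big)^+\le\frac{|I\cap S_m|}X\Big(\frac Xm-\frac kN\Big)^+,
\]
and when $X=0$ the left side is zero. Given $S_m$, the mean of $|I\cap S_m|$ is $XZ/k$. Since $\E X=mk/N$, the $m$th term of the sum is at most
\[
\frac Zk\cdot\frac{\E(X-\E X)^+}m\le\frac Zk\cdot\frac{\sqrt{\operatorname{Var}X}}{2m}.
\]
The variable $X$ is hypergeometric, so
\[
\operatorname{Var}X=k\cdot\frac mN\cdot\frac{N-m}N\cdot\frac{N-k}{N-1}\le\frac{km(N-m)}{N^2}.
\]
The sum is therefore at most
\[
\frac Z{2\sqrt k}\cdot\frac1N\sum_{m=1}^N\sqrt{\frac{N-m}m}
\le\frac Z{2\sqrt k}\int_0^1\sqrt{\frac{1-y}y}\,dy=\frac{\pi Z}{4\sqrt k},
\]
where the inequality holds because the integrand is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $J_i$ be the driver who draws rank $i$. Under $\sigma$, let $P_{i,r}$ be her offer for class $r$, and let $b_{i,r}$ indicate that she accepts it. Let $\mathcal F_i$ be generated by $\omega$, $\sigma$, the names $J_1,\dots,J_{i-1}$, and the type sequences of those drivers. The argument of Lemma~\ref{lem:nofeedback} shows that $P_{i,r}$ is $\mathcal F_i$-measurable and is unchanged if $J_i$ deviates. Given $\mathcal F_i$, the driver $J_i$ is uniform on the set $S^{(i)}$ of the $N-i+1$ drivers not yet ranked. Given also that $J_i=j$, her types have their prior law given $\omega$.

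Fix a list $\mu$ of oblivious policies. If driver $j$ deviates to $\mu_j$, her expected pay is
\[
\E\Big[\sum_{r\in\calR}\sum_i\one\{J_i=j\}\,x_{j,r}P_{i,r}\Big].
\]
Summing over $j$ and using \eqref{eq:split} gives
\[
W(\sigma)+\sum_j\reg_j(\sigma)\ \ge\ \E\Big[\sum_{r\in\calR}\sum_kw_{r,k}Y_{r,k}\Big]-C(\mu),
\]
where
\[
Y_{r,k}=\min(n_r,k)-\sum_ib_{i,r}Q_i+\sum_ix_{J_i,r}Q_i,
\]
and $Q_i$ is the coefficient of $w_{r,k}$ in the offer $P_{i,r}$. It suffices to prove that
\begin{equation}\label{eq:Y}
\E[Y_{r,k}\mid\omega]\ge\beta_k\min(x_r,k).
\end{equation}

\lead{Layers $k\le5$.}
Here $\beta_k=1/2$. The first two terms of $Y_{r,k}$ together equal $\frac12\min(n_r,k)$. If $n_r\ge k$, this is $k/2$. If $n_r<k$, then every $Q_i$ equals $1/2$ and the third term is $x_r/2$. All of these quantities are nonnegative, so \eqref{eq:Y} holds in both cases.

\lead{Layers $k\ge6$.}
Here $\beta_k=1-1.2/\sqrt k$. Condition on $\omega$ throughout. Scale the numbers $x_{j,r}$ down, if necessary, to numbers $z_j\in[0,x_{j,r}]$ with sum $Z=\min(x_r,k)$. Put $D_i=q_k(i,0)-Q_i$. This lies in $[0,1]$ and is $\mathcal F_i$-measurable.

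By Lemma~\ref{lem:identity}, the first two terms of $Y_{r,k}$ together equal $\frac kN\sum_iD_i$. Therefore
\[
Y_{r,k}\ \ge\ \sum_iz_{J_i}\,q_k(i,0)-\sum_iD_i\Big(z_{J_i}-\frac kN\Big).
\]
Each $z_{J_i}$ has mean $Z/N$, so by Lemma~\ref{lem:identity} the first sum has mean $\alpha_{k,N}Z$. For the second sum, condition on $\mathcal F_i$ and use $0\le D_i\le1$:
\[
\E\Big[D_i\Big(z_{J_i}-\frac kN\Big)\Big]
=\E\Big[D_i\Big(\frac{z(S^{(i)})}{N-i+1}-\frac kN\Big)\Big]
\le\E\Big(\frac{z(S^{(i)})}{N-i+1}-\frac kN\Big)^+.
\]
The set $S^{(i)}$ is uniform among sets of its size. Lemma~\ref{lem:sampling} and \eqref{eq:alpha} now give
\[
\E[Y_{r,k}\mid\omega]\ \ge\ \Big(1-\frac1{\sqrt{2\pi k}}-\frac\pi{4\sqrt k}\Big)Z\ \ge\ \Big(1-\frac{1.2}{\sqrt k}\Big)Z.
\]
This proves \eqref{eq:Y}, and with it the first claim of the theorem.

For the second claim, apply Theorem~\ref{thm:full} to each realized ranking. The canonical strategy of a driver depends on the ranking only through her own rank and who holds each rank ahead of her. The canonical strategies therefore form a profile with ordered information and nonpositive regret, and the first claim applies to it.
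\end{proof}

\end{document}
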